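\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\tU}{\widetilde U}
\newcommand{\tv}{\widetilde v}
\newcommand{\tu}{\widetilde u}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\bU}{\bar U}
\newcommand{\bth}{\bar\theta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
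\newcommand{\fe}{\mathfrak e}
\newcommand{\fr}{\mathfrak r}

\title[Navier--Stokes--Fourier equations]{Stability of composite waves with a strong
contact wave under large perturbations for the Navier--Stokes--Fourier equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the time-asymptotic stability of composite waves for the one-dimensional
Navier--Stokes--Fourier system when only the shocks are weak. The contact wave and any
rarefaction waves may have arbitrary amplitude, and the perturbation may have any
prescribed size in $H^1$, provided that the composite wave being perturbed is
sufficiently spread out. This proviso is not needed when all three waves are weak. In
particular, the theorem of Huang and Lee on two shocks and a contact wave holds for large
perturbations. The main step is a space-time estimate in the contact layer that does not
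use the smallness of the temperature jump. It is combined with the method of
$a$-contraction with shifts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Lagrangian mass coordinates, a viscous and heat-conducting ideal polytropic gas obeys
the Navier--Stokes--Fourier (NSF) system
\begin{equation}\label{NSF}
v_t=u_x,\qquad u_t+p_x=\Sigma_x,\qquad c_v\theta_t+pu_x=\cH,\qquad x\in\R,
\end{equation}
where
\[
p=\frac{R\theta}{v},\qquad \Sigma=\mu\frac{u_x}{v},\qquad
\cH=\Big(\kappa\frac{\theta_x}{v}\Big)_x+\mu\frac{u_x^2}{v}.
\]
The unknown $U=(v,u,\theta)$ consists of the specific volume, the velocity and the
temperature. The constants $R,\mu,\kappa>0$ and $\gamma>1$ are arbitrary and fixed
throughout, and $c_v=R/(\gamma-1)$, $c_p=c_v+R$. We prescribe far-field states:
$U\to U_\pm$ as $x\to\pm\infty$.

The expected limit as $t\to\infty$ is read off from the Riemann problem with data $U_\pm$
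for the Euler equations ($\mu=\kappa=0$), whose characteristic speeds are
$\lambda_1=-\sqrt{\gamma p/v}$, $\lambda_2=0$ and $\lambda_3=-\lambda_1$. In the absence
of vacuum, the Riemann solution has two intermediate states $U_*$ and $U^*$. A $1$-wave
joins $U_-$ to $U_*$, a contact discontinuity joins $U_*$ to $U^*$ (so $u_*=u^*$ and
$p_*=p^*$), and a $3$-wave joins $U^*$ to $U_+$. Their strengths are
\[
\delta_1=|v_--v_*|,\qquad \delta_2=|v_*-v^*|,\qquad \delta_3=|v^*-v_+|.
\]
Let $\cS\subset\{1,3\}$ be the set of $i$ for which the $i$-wave is a Lax shock, and let
$\sigma_i$ be its speed. For $i\in\cR:=\{1,3\}\setminus\cS$ the $i$-wave is a
rarefaction, possibly of zero strength.

Each wave has a smooth counterpart. For $i\in\cS$ it is the viscous shock, that is, the
traveling wave $\tU_i(x-\sigma_it)$ of \eqref{NSF} with the same end states. We normalize
it so that $\tv_i(0)$ is the mean of the end values of $v$. For $i\in\cR$, let
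$w_l\le w_r$ be the values of $\lambda_i$ at the end states, and solve
\[
w_t+ww_x=0,\qquad w(0,x)=\tfrac12(w_r+w_l)+\tfrac12(w_r-w_l)\tanh x .
\]
As in \cite{MN86}, $\tU_i(t,x)$ is the point of the rarefaction curve at which
$\lambda_i=w(t,x)$. The viscous contact wave \cite{HMX,HXY} is
\begin{equation}\label{contact}
\tU_2=\Big(\frac{R\Theta}{p_*},\ u_*+\frac{\kappa}{c_p}\frac{\Theta_x}{\Theta},\
\Theta\Big),\qquad \Theta_t=b(\ln\Theta)_{xx},\qquad b=\frac{\kappa p_*}{Rc_p},
\end{equation}
where $\Theta=\Theta(x/\sqrt t)$ is the self-similar solution with limits $\theta_*$ at
$-\infty$ and $\theta^*$ at $+\infty$. It exists and is unique for all
$\theta_*,\theta^*>0$ \cite{DP}. Given shifts $X=(X_i(t))_{i\in\cS}$, the composite wave is
\begin{equation}\label{composite}
\bU^X(t,x)=\sum_{i\in\cS}\tU_i\big(x-\sigma_it-X_i(t)\big)
+\sum_{j\in\cR\cup\{2\}}\tU_j(t,x)-U_*-U^* .
\end{equation}

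For weak waves and small perturbations the theory is well developed. Single waves were
treated in \cite{MN85,G,MN86,HMX,HXY}, two shocks of comparable strength in \cite{HM}, and
a contact wave between two rarefactions in \cite{HLM}. Kang, Vasseur and Wang
\cite{KVW23,KVW} used $a$-contraction with shifts to combine a shock with the other waves,
and Han, Kang and Kim \cite{HKK} used it for two barotropic shocks of unrelated strengths.
Our starting point is the theorem of Huang and Lee \cite{HL}: if $\cS=\{1,3\}$, and if
both $\delta_1+\delta_2+\delta_3$ and the $H^1$ perturbation are small, then the solution
converges uniformly to the composite wave, up to shifts. More recent small-data results
include decay rates \cite{C} and general viscous systems \cite{KMV}.

Much less is known without smallness. F.~Huang and T.~Wang \cite{HW} allowed large
perturbations of weak patterns that contain no shock; see \cite{PSW,WZ,LiLiu} for
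refinements. Zhang and Zhao \cite{ZZ} recently allowed large perturbations of one weak
shock of the isentropic system, and they announce an extension to the
rarefaction--contact--shock pattern of \eqref{NSF}. Strong rarefactions are covered by
\cite{MN92,NYZ}. For the inflow problem they are combined with a weak contact wave and a
weak shock, under small perturbations, in \cite{HKLO}. Zheng \cite{Z} studies a single
strong contact discontinuity under a partial smallness condition on the perturbation. We
know of no stability result for a composite wave of \eqref{NSF} whose contact wave has
arbitrary amplitude, even under small perturbations.

This paper treats a strong contact wave and large perturbations simultaneously, for every
choice of $\cS$.

\subsection{Main result}
The system is autonomous, so we may prescribe the data at a time $t=\tau$. The only role
of $\tau$ is to select the profile $\bU^0(\tau,\cdot)$ that is perturbed. In this profile
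the contact layer has width of order $\sqrt\tau$, and the waves are at distances of order
$\tau$ from each other.

\begin{theorem}\label{main}
For every $M>1$ there are positive constants $\delta_0,\tau_0,C$, depending only on $M$
and $R,\gamma,\mu,\kappa$, with the following property. Suppose that the specific volumes
and temperatures of $U_-,U_*,U^*,U_+$ lie in $[1/M,M]$, and that
\[
\delta_i\le\delta_0\qquad\text{for } i\in\cS .
\]
Let $\tau\ge\tau_0$, and let $U_0$ satisfy
\begin{equation}\label{data}
\|U_0-\bU^0(\tau,\cdot)\|_{H^1(\R)}\le M,\qquad v_0\ge 1/M,\qquad \theta_0\ge 1/M .
\end{equation}
Then \eqref{NSF} has a unique strong solution on $[\tau,\infty)$ with $U(\tau)=U_0$, and
$1/C\le v,\theta\le C$. There are $C^1$ shifts $X_i$, $i\in\cS$, with $X_i(\tau)=0$ and
$|\dot X_i|\le|\sigma_i|/2$, such that $U-\bU^X\in C([\tau,\infty);H^1(\R))$,
\[
\sup_{t\ge\tau}\|U-\bU^X\|_{H^1}^2+\int_\tau^\infty\Big(\|(U-\bU^X)_x\|_{L^2}^2
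+\sum_{i\in\cS}\delta_i|\dot X_i|^2\Big)dt\le C,
\]
and
\begin{equation}\label{limit}
\lim_{t\to\infty}\Big(\sup_{x\in\R}|U(t,x)-\bU^X(t,x)|
+\sum_{i\in\cS}|\dot X_i(t)|\Big)=0 .
\end{equation}
\end{theorem}

When all the waves are weak, $\tau$ drops out of the statement.

\begin{corollary}\label{cor}
For every $M>1$ there is $\delta_0'>0$ with the following property. Suppose that
$v_+,\theta_+\in[1/M,M]$, that $\delta_1+\delta_2+\delta_3\le\delta_0'$, and that
\[
\sum_\pm\|U_0-U_\pm\|_{L^2(\R_\pm)}+\|U_{0x}\|_{L^2(\R)}\le M,\qquad v_0,\theta_0\ge1/M .
\]
Then the solution with $U(0)=U_0$ is global. There are $C^1$ shifts with
$\dot X_i(t)\to0$ and $(\sigma_it+X_i(t))/\sigma_i\ge t/2$ such that
\[
U(t,x)-\Big(\sum_{i\in\cS}\tU_i(x-\sigma_it-X_i(t))
+\sum_{j\in\cR\cup\{2\}}\tU_j(1+t,x)-U_*-U^*\Big)
\]
belongs to $C([0,\infty);H^1(\R))$ and tends to zero uniformly in $x$ as $t\to\infty$.
\end{corollary}

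\begin{remark}
For $\cS=\{1,3\}$, Corollary~\ref{cor} is \cite[Theorem 1.1]{HL} with the small constant
$\e_0$ replaced by an arbitrary $M$. Theorem~\ref{main} removes in addition the
restriction on $\delta_2$. The case $\cS=\{3\}$ is the pattern of \cite{KVW}. For
$\cS=\emptyset$, the pattern of \cite{HLM,HW}, no wave strength is required to be small.
\end{remark}

\begin{remark}
Both $\delta_0$ and $\tau_0$ depend on $M$. Thus we do not treat strong shocks, and we do
not claim that every $H^1$ perturbation of a strong contact profile of fixed width decays.
Perturbing a well spread out profile is the device used for strong rarefactions in
\cite{MN92,NYZ}. Hong used it for contact waves; see the account in \cite{LiLiu}.
\end{remark}

\subsection{Main ideas}
In the relative entropy estimate, the contact wave produces the error
\[
\cW=\frac1t\int_\R e^{-c_0x^2/t}\,|U-\bU^X|^2\,dx .
\]
The heat-kernel inequality of Huang, Li and Matsumura \cite{HLM} bounds $\int\cW\,dt$ by
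the energy and the dissipation. This closes the argument only if $\cW$ carries a small
factor $\delta_2$. We instead bound $\int\cW\,dt$ by the initial data.

Sound crosses the contact layer quickly. Therefore the pressure and the velocity make a
negligible contribution to $\cW$, which we show with a multiplier of Morawetz type.
Weights that exploit transversal propagation appear in \cite{G}, and a related acoustic
estimate for weak contact waves appears in \cite{LiLiu}. The entropy perturbation solves a
forced version of the linearization of $\Theta_t=b(\ln\Theta)_{xx}$, and we estimate it by
duality. The dual problem is stable for every amplitude because $\Theta-t\Theta_t$ is a
uniformly positive solution of the linearized equation. This positivity is a strict form
of the inequality of B\'enilan and Crandall \cite{BC}. For large $\tau$ the dual solution
is small and varies slowly, so the nonlinear terms contribute little even when the
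perturbation is large.

The shocks are handled by $a$-contraction with shifts \cite{KV,KVW}, localized in the
spirit of \cite{HKK,HL}. As in Zhang and Zhao \cite{ZZ}, the weight varies by a large
multiple of the shock strength, and the times at which the perturbation is not small in
$L^\infty$ are treated separately. The bounds on $v$ and $\theta$ rest on the ideas of
\cite{KS,J,LiLiang}, which were applied to wave patterns in \cite{HW}.

Section~\ref{s:prelim} describes the waves and constructs the weight for the dual problem.
Section~\ref{s:apriori} reduces the results to an a priori estimate. Its zeroth order part
is proved in Section~\ref{s:zero}, and the rest in Section~\ref{s:high}.

\section{Preliminaries}\label{s:prelim}

From now on the four states are as in Theorem~\ref{main}, $t\ge1$, and $u_*=0$ by Galilean
invariance. The letters $c,C$ denote positive constants that depend only on $M$ and the
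gas. We write $\|\cdot\|$ for the norm of $L^2(\R)$, and we often use
$\|f\|_\infty^2\le\|f\|\,\|f_x\|$.

\subsection{Viscous shock wave}
Put $U^{[1]}=U_*$ and $U^{[3]}=U^*$. With $v,\theta$ and $\lambda=\lambda_i$ evaluated at
$U^{[i]}$, define
\[
r_i=\Big(-\frac1\lambda,\,1,\,\frac{(\gamma-1)\theta}{v\lambda}\Big),\qquad
\alpha_i=\frac{(\gamma+1)|\lambda|}{2v},\qquad
\nu_i=\frac\mu v+\frac{\kappa\,r_{i,3}^2}{v\theta}
=\frac1v\Big(\mu+\frac{\kappa(\gamma-1)^2}{R\gamma}\Big).
\]

\begin{lemma}[{\cite[Section 2 and Appendix B]{KVW}}]\label{l:shock}
Let $i\in\cS$ and let $\delta_i$ be small. Then $\tu_i'=-\sigma_i\tv_i'<0$, and
\[
|\sigma_i-\lambda_i(U^{[i]})|\le C\delta_i,\qquad
|\tv_i'(\xi)|\le C\delta_i^2e^{-c\delta_i|\xi|},\qquad
|\tU_i'-\tu_i'r_i|+|\tU_i''|\le C\delta_i|\tv_i'| .
\]
The function $y_i=|\tv_i-\tv_i(-\infty)|/\delta_i$ increases from $0$ to $1$, and
\begin{equation}\label{logistic}
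\Big|\frac{y_i'}{y_i(1-y_i)}-\frac{\alpha_i\delta_i}{\nu_i}\Big|\le C\delta_i^2 .
\end{equation}
\end{lemma}

The cited paper treats $i=3$. The case $i=1$ follows by the reflection
$(x,u)\mapsto(-x,-u)$. The constants are uniform over our range of states, because
\eqref{NSF} is invariant under $U\mapsto(Av,Bu,B^2\theta)(B^2t/A,Bx)$ for $A,B>0$.

\subsection{Viscous contact wave}
Set $\xi=x/\sqrt t$ and $\chi=\Theta'(\xi)/\Theta(\xi)$. The equation for $\Theta$ reads
\begin{equation}\label{chi}
\chi'=-\frac{\xi\Theta}{2b}\,\chi .
\end{equation}
Hence $\chi$ vanishes identically or nowhere, and $1/M\le\Theta\le M$. Fix $c_0=c_0(M)>0$
with $\Theta/(4b)\ge2c_0$, and put
\[
\omega=e^{-c_0x^2/t}.
\]
Since $\int\chi\,d\xi=\ln(\theta^*/\theta_*)$, integrating \eqref{chi} gives
$|\chi|\le C\delta_2\,\omega^2$. Differentiating \eqref{chi}, we obtain
\begin{equation}\label{gauss}
\begin{gathered}
|\tU_2-U_*|\,\mathbf 1_{x<0}+|\tU_2-U^*|\,\mathbf 1_{x>0}+t^{1/2}|\tU_{2x}|
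\le C\delta_2\,\omega,\\
t\big(|\tU_{2xx}|+|\tU_{2t}|+|\tu_{2x}|\big)+t^{3/2}\big(|\tu_{2xx}|+|\tu_{2t}|\big)
\le C\omega .
\end{gathered}
\end{equation}
By \eqref{contact}, $\tU_2$ solves the first equation of \eqref{NSF} exactly, and the
other two up to errors $O(t^{-3/2}\omega)$.

The next lemma is what replaces the smallness of $\delta_2$.

\begin{lemma}\label{l:rho}
There is a smooth function $\rho=\rho(x/\sqrt t)$ such that
\[
c\le\rho\le C,\qquad |\rho_x|\le Ct^{-1/2}\omega,\qquad
(\Theta\rho)_t-b\rho_{xx}=t^{-1}\omega .
\]
\end{lemma}

\begin{proof}
We must solve $b\rho''+\frac\xi2(\Theta\rho)'=-e^{-c_0\xi^2}$. Let $k=1+\xi\chi/2$ and
$n=1-\xi^2\Theta/(2b)$. By \eqref{chi},
\begin{equation}\label{kn}
k'=\frac\chi2\,n,\qquad n'=-\frac{\xi\Theta}{b}\,k,\qquad\text{and hence}\qquad
bk''+\frac\xi2(\Theta k)'=0 .
\end{equation}
Clearly $k\le C$, $|k'|\le Ce^{-c_0\xi^2}$ and $k(\pm\infty)=1$.

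We claim that $k\ge c$. We may assume that $k$ attains a minimum less than $1$ at a point
$\xi_0$. Then $\chi(\xi_0)\neq0$ and $k'(\xi_0)=0$, so $n(\xi_0)=0$ and $|\xi_0|\le C$. At
$\xi_0$, the last equation of \eqref{kn} gives $0\le bk''=\Theta(1-k)k$. Thus
$k(\xi_0)\ge0$. The first two equations of \eqref{kn} form a linear homogeneous system for
$(k,n)$, whose coefficients are bounded by $C$ between $0$ and $\xi_0$. Its solution equals
$(1,1)$ at $0$ and $(k(\xi_0),0)$ at $\xi_0$. Gr\"onwall's inequality gives
$1\le Ck(\xi_0)$, which proves the claim.

For $\rho=kZ$ the equation becomes
$(k^2Z')'+\frac{\xi\Theta}{2b}k^2Z'=-\frac kb\,e^{-c_0\xi^2}$. We take
\[
k^2Z'(\xi)=-\frac1b\int_0^\xi\exp\Big(-\int_{\xi'}^{\xi}\frac{r\Theta(r)}{2b}\,dr\Big)
k(\xi')e^{-c_0\xi'^2}d\xi' .
\]
The first exponential is at most $e^{-2c_0(\xi^2-\xi'^2)}$, and
$\xi^2-\xi'^2\ge(\xi-\xi')^2$ for $\xi'$ between $0$ and $\xi$. Therefore
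$|Z'|\le Ce^{-c_0\xi^2}$. We choose the constant of integration so that $1\le Z\le C$.
\end{proof}

\subsection{Rarefaction wave}
The following properties come from the characteristic formula for the Burgers equation and
require no smallness.

\begin{lemma}[{\cite{MN86}, \cite[Lemma 2.1]{KVW}}]\label{l:rare}
For $i\in\cR$, $\tU_i$ is a smooth solution of the Euler equations with $\tu_{ix}\ge0$.
For $1\le q\le\infty$,
\[
\|\tU_{ix}\|_{L^q}\le C\min\{\delta_i,t^{-1+1/q}\},\qquad
\|\tU_{ixx}\|_{L^q}\le C/t,\qquad |\tU_{ixx}|\le C|\tU_{ix}| .
\]
If $x$ is at distance $d>0$ from $[w_lt,w_rt]$, then $|\tU_{ix}|$ and the distance from
$\tU_i$ to the end state on that side are at most $C\delta_ie^{-2d}$.
\end{lemma}

\subsection{Poincar\'e-type inequality}
By \cite[Lemma 2.9]{KV},
\[
\int_0^1\Big|F-\int_0^1F\Big|^2dy\le\frac12\int_0^1y(1-y)|F'|^2dy
\]
whenever the right side is finite. We need the following consequence.

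\begin{lemma}\label{l:poincare}
Let $i\in\cS$, let $\Omega$ be a half-line, and let $f\in H^1(\Omega)$. Denote by
$\langle f\rangle$ the mean of $f$ on $\Omega$ for the measure $|\tv_i'|\,dx$. Then
\[
\alpha_i\int_\Omega|\tv_i'|\,(f-\langle f\rangle)^2dx
\le\frac{1+C\delta_i}{2}\,\nu_i\int_\Omega f_x^2\,dx .
\]
\end{lemma}

\begin{proof}
Extend $f$ continuously by a constant, apply the inequality above in the variable $y=y_i$,
and use \eqref{logistic}. This gives the claim with some constant in place of
$\langle f\rangle$. Among all constants, $\langle f\rangle$ minimizes the left side.
\end{proof}

\section{A priori estimate and proof of the main theorem}\label{s:apriori}

We write $\bU=\bU^X$. For $i\in\cS$, the profiles $\tU_i$ and $y_i$ are henceforth
evaluated at $x-\sigma_it-X_i(t)$. A bar denotes evaluation at $\bU$. We set
\[
\Psi=(\phi,\psi,\zeta)=U-\bU,\qquad P=p-\bar p=\frac{R\zeta-\bar p\phi}{v},\qquad
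\e=\delta_0+\frac1{\tau_0}.
\]
For small $\e$ and $t\ge\tau$, we have $1/(2M)\le\bar v,\bth\le2M$ whatever the shifts
are. Indeed, the shocks have amplitude $O(\delta_0)$, and the other waves overlap only
through exponentially small tails. The composite wave satisfies
\begin{equation}\label{bareq}
\bar v_t=\bar u_x+q_0,\qquad \bar u_t+\bar p_x=\bar\Sigma_x+q_1,\qquad
c_v\bth_t+\bar p\bar u_x=\bar\cH+q_2,
\end{equation}
where
\[
q=(q_0,q_1,q_2)=(0,Q_1,Q_2)-\sum_{i\in\cS}\dot X_i\,(\tv_{ix},\tu_{ix},c_v\tth_{ix}).
\]
The terms $Q_1,Q_2$ collect the wave interactions and the errors of the contact and
rarefaction waves.

\subsection{Local existence of solutions}
We use the following standard result; see \cite[Section 3]{KVW} or
\cite[Proposition 3.1]{HL}. Fix a smooth function $\underline U$ with monotone components
that equals $U_\pm$ for $\pm x\ge1$. Suppose that $U_0-\underline U\in H^1$ and that
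$v_0,\theta_0$ have positive lower bounds. Then \eqref{NSF} has a unique strong solution
on an interval $[\tau,T]$. This means that $v,\theta$ have positive lower bounds and
\[
U-\underline U\in C([\tau,T];H^1),\qquad (u_{xx},\theta_{xx})\in L^2(\tau,T;L^2).
\]
The length $T-\tau$ depends only on upper bounds for $\|U_0-\underline U\|_{H^1}$, $1/v_0$
and $1/\theta_0$.

\subsection{Construction of the weight function and the shifts}
Let $m_0,m_1\ge1$ be constants that depend only on $M$. They are chosen in
Section~\ref{s:dominant}. Define
\[
a=1+m_0\sum_{i\in\cS}(\tv_i-v^{[i]}),\qquad\text{so that}\qquad
|a-1|\le2m_0\delta_0\le\tfrac12 .
\]
As in \cite{KVW,HL}, the shifts solve $X_i(\tau)=0$ and
\begin{equation}\label{shift}
\dot X_i=-\frac{m_1}{\delta_i}Y_i,\qquad
Y_i=\int_\R a\Big(\frac{\bar p}{\bar v}\tv_{ix}\phi+\tu_{ix}\psi
+\frac{c_v}{\bth}\tth_{ix}\zeta\Big)dx .
\end{equation}
For a strong solution on $[\tau,T]$, the right side is bounded, continuous in $t$, and
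locally Lipschitz in $X$. So \eqref{shift} has a unique $C^1$ solution on $[\tau,T]$, and
$\Psi\in C([\tau,T];H^1)$.

\subsection{A priori estimate}
Put $g=\sum_{i\in\cS}|\tv_{ix}|$, and define
\[
\cG=\int_\R g|\Psi|^2dx+\sum_{i\in\cS}\delta_i\dot X_i^2,\qquad
\cW=\frac1t\int_\R\omega|\Psi|^2dx,\qquad
\cD=\int_\R\Big(\frac{\psi_x^2}{v\theta}+\frac{\zeta_x^2}{v\theta^2}\Big)dx,
\]
\[
\cN(T)=\sup_{[\tau,T]}\Big(\|\Psi\|_{H^1}^2+\|1/v\|_\infty+\|1/\theta\|_\infty\Big)
+\int_\tau^T\big(\|\Psi_x\|^2+\cG+\cW\big)dt .
\]

\begin{proposition}\label{p:main}
There is a constant $C_0=C_0(M)\ge M^2+2M$ such that for every $N\ge1$ there is $\e_N>0$
with the following property. Suppose that $\e\le\e_N$, that the waves and the data are as
in Theorem~\ref{main}, and that $U$ is a strong solution on $[\tau,T]$ with $\cN(T)\le N$.
Then
\[
\cN(T)\le C_0,\qquad
|\dot X_i|\le\min\big\{|\sigma_i|/2,\ C_0\|\Psi\|_\infty\big\}\quad\text{on }[\tau,T].
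\]
\end{proposition}

The point is that $C_0$ does not depend on $N$.

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{main}]
Take $N=2C_0$, and choose $\delta_0,\tau_0$ so that $\e\le\e_N$. The function $\cN$ is
continuous and $\cN(\tau)\le C_0$. By Proposition~\ref{p:main}, $\cN\le C_0$ on the maximal
interval of existence. Since $\bU-\underline U$ is bounded in $H^1$ on bounded time
intervals, local existence shows that this interval is $[\tau,\infty)$. This gives the
stated bounds.

By \eqref{NSF} and these bounds, $\Psi_t$ is bounded in $H^{-1}(\R)$. Since $\Psi$ is
bounded in $H^1$, interpolation shows that $t\mapsto\Psi(t)$ is uniformly continuous in
$L^2$, and hence in $L^\infty$. Moreover
$\int_\tau^\infty\|\Psi\|_\infty^4dt\le C\int_\tau^\infty\|\Psi_x\|^2dt<\infty$. Therefore
$\|\Psi(t)\|_\infty\to0$, and \eqref{limit} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
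Apply Theorem~\ref{main} with $2M$ in place of $M$, and fix $\tau=\tau_0(2M)$. For small
$\delta_0'$, the hypotheses on the states hold. Lemmas~\ref{l:shock}, \ref{l:rare} and
\eqref{gauss} give
\[
\sum_\pm\|\bU^0(\tau)-U_\pm\|_{L^2(\R_\pm)}+\|\bU^0_x(\tau)\|
\le C(\tau)\sqrt{\delta_0'}\le M .
\]
So \eqref{data} holds with $2M$. After a translation in time,
$U(t)-\bU^X(t+\tau)\to0$ uniformly. We take $\sigma_i\tau+X_i(t+\tau)$ as the new shifts.
For $j\notin\cS$, the difference $\tU_j(t+\tau)-\tU_j(t+1)$ is continuous in $t$ with
values in $H^1$. It tends to zero uniformly, because $|\tU_{jt}|\le C/t$.
\end{proof}

\section{Zeroth Order Estimates}\label{s:zero}

In the rest of the paper we assume the hypotheses of Proposition~\ref{p:main}. The
constants $c,C$ never depend on $N$, whereas $C_N$ may. We write $O_N(f)$ for a quantity
bounded by $C_Nf$. We write $o(1)$ for a quantity bounded by $C_N\e^{\alpha}$ for some
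absolute $\alpha>0$. All of these bounds are uniform in $\tau$, $T$ and the wave strengths.
We decrease $\e_N$ finitely many times without comment. Finally, $\iint$ is the integral
over $(\tau,T)\times\R$, and $\|f\|_T^2=\iint|f|^2$.

The relative entropy, multiplied by $\bth$, is
\[
\eta=\bth\Lambda+\frac{\psi^2}2,\qquad
\Lambda=R\,\Phi\Big(\frac v{\bar v}\Big)+c_v\Phi\Big(\frac\theta{\bth}\Big),\qquad
\Phi(z)=z-1-\ln z .
\]
This section proves the following estimate.

\begin{lemma}\label{l:zero}
We have
$\displaystyle\ \sup_{[\tau,T]}\int_\R\eta\,dx+\int_\tau^T(\cD+\cG+\cW)\,dt\le C$.
\end{lemma}

\subsection{Wave interaction estimates}
Since $\|\tv_{ix}\|_{L^1}=\delta_i$ and $\|\tv_{ix}\|\le C\delta_i^{3/2}$, \eqref{shift}
gives
\begin{equation}\label{Xdot}
|\dot X_i|\le Cm_1\|\Psi\|_\infty,\qquad |\dot X_i|\le Cm_1\delta_i^{1/2}\|\Psi\|=o(1).
\end{equation}
Let $4c_*=\sqrt{\gamma R}\,M^{-3/2}$, which is a lower bound for the sound speed at the
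four states. For small $\e$ we have $|\sigma_i|\ge3c_*$ and $|\dot X_i|\le c_*$. This
proves the bounds on $\dot X_i$ in Proposition~\ref{p:main}. It also shows that the centers
of the shocks, like the rarefaction fans, lie in $|x|\ge2c_*t$. We assign to the three
waves the regions
\[
\Omega_1=(-\infty,-c_*t),\qquad\Omega_2=[-c_*t,c_*t],\qquad\Omega_3=(c_*t,\infty).
\]
Put $d_j=\delta_j$ for $j\in\cS$ and $d_j=1$ otherwise. Let
$\mathcal A_j=|\tU_{jx}|+|\tU_{jxx}|$, and let $\vartheta(t)=\sum_jd_je^{-cd_jt}$ with $c$
small. The tail bounds of Section~\ref{s:prelim} give
\begin{equation}\label{tails}
|\bU-\tU_j|+\sum_{l\ne j}|\tU_{lx}|\le C\vartheta\ \text{ on }\Omega_j,\qquad
\|\mathcal A_j\|_{L^2(\R\setminus\Omega_j)}\le Cd_j^{3/2}e^{-cd_jt}.
\end{equation}
Note that $\vartheta\le C/t$ and $\int_0^\infty\vartheta\,dt\le C$, uniformly in the shock
strengths. All the errors will be measured by
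\[
\fe=\sum_{j=1}^3\mathcal A_j\big(\vartheta+\mathbf 1_{\R\setminus\Omega_j}\big)
+t^{-3/2}\omega+\sum_{i\in\cR}\big(|\tU_{ixx}|+|\tU_{ix}|^2\big),
\qquad \cE=\int_\R\fe|\Psi|\,dx .
\]

\begin{lemma}\label{l:inter}
We have $|Q_1|+|Q_2|\le C\fe$ and $\|\fe\|_T=o(1)$. If $\sup_t\|f\|+\|f_x\|_T\le C_N$,
then $\iint\fe|f|=o(1)$. In particular, $\int_\tau^T\cE\,dt=o(1)$.
\end{lemma}

\begin{proof}
The time derivatives in \eqref{NSF} are linear in $U$. Every other term is a smooth
function of $(v,\theta)$ times a first derivative, a second derivative, or a product of two
first derivatives. The value of such a term at $\bU$ differs from the sum of its values at
the $\tU_j$ by at most
$C\sum_j\mathcal A_j(|\bU-\tU_j|+\sum_{l\ne j}|\tU_{lx}|)$. By \eqref{tails}, this is at
most $C\fe'$, where $\fe'$ is the first sum in $\fe$. The errors of the individual waves
are at most $C\fe''$, where $\fe''=\fe-\fe'$.

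We have $\|\mathcal A_j\|\le C(\delta_0^{3/2}+\tau^{-1/4})$. Together with \eqref{tails},
this gives $\sup_t\|\fe'\|+\int_\tau^T\|\fe'\|\,dt=o(1)$. By Lemma~\ref{l:rare},
$\|\fe''\|_{L^1}+\|\fe''\|\le C/t$. Hence $\|\fe\|_T=o(1)$ and $\iint\fe'|f|=o(1)$. Finally
$\int_\tau^T\|f\|_\infty^4dt\le C_N$, so H\"older's inequality gives
$\iint\fe''|f|\le C_N\tau^{-1/4}$.
\end{proof}

We record some further consequences of Section~\ref{s:prelim} and \eqref{tails}. With
$h=g+1/t$,
\begin{equation}\label{point}
\begin{gathered}
|\bU_x-\tU_{2x}|+|\bU_t|+|\bar u_x|+|\bar\cH|\le Ch,\qquad
|\bU_x|\le C(h+t^{-1/2}\omega),\\
|\bU_x|^2+|\bar\cH|\le C(\delta_0g+t^{-1}\omega+\fe),\qquad
\omega^{1/2}|\bU-\tU_2|\le C/t .
\end{gathered}
\end{equation}
Moreover, at each time,
\begin{equation}\label{slow}
\|(g,a_x,\bU_x,\bU_{xx},\bU_t)\|_{L^2\cap L^\infty}=o(1).
\end{equation}
Define
\[
\Gamma=|\Psi_x|+(h+t^{-1/2}\omega)|\Psi| .
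\]
The assumption $\cN(T)\le N$, the bound $g\le C\delta_0^2$ and Lemma~\ref{l:inter} imply
\begin{equation}\label{Gamma}
\|\Gamma\|_T^2+\int_\tau^T\|\Psi\|_\infty^4dt\le C_N,\qquad
\|h\Psi\|_T+\|q\|_T+\|q_{0x}\|_T=o(1).
\end{equation}

\subsection{Relative entropy method}
The next lemma is a form of the identity used in \cite{KVW,HL}. Put
$\Xi=\bar p\Lambda/c_v-\phi P/\bar v$.

\begin{lemma}\label{l:RE}
We have
\begin{equation}\label{RE}
\frac d{dt}\int_\R a\eta\,dx
=-\sum_{i\in\cS}\frac{\delta_i}{m_1}\dot X_i^2-\mathbf G+\mathbf B-\mathbf D+\mathbf R,
\end{equation}
where
\begin{gather*}
\mathbf G=m_0\sum_{i\in\cS}\int\tv_{ix}(\sigma_i\eta-P\psi),\qquad
\mathbf B=-\int a\bar u_x\Xi,\qquad
\mathbf D=\int a\bth\Big(\frac{\mu\psi_x^2}{v\theta}+\frac{\kappa\zeta_x^2}{v\theta^2}\Big),\\
|\mathbf R|\le C_N\int\Big[(|\bU_x|+|a_x|)|\Psi||(\psi_x,\zeta_x)|
+\big(|\bU_x|^2+a_x^2+|\bar\cH|+m_0|\dot X|g\big)|\Psi|^2+\fe|\Psi|\Big].
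\end{gather*}
At times when $\|\Psi\|_\infty\le1/(4M)$, the last bound holds with $C$ in place of $C_N$.
\end{lemma}

\begin{proof}
As a function of $(U,\bU)$, $\eta$ satisfies
\[
\eta_v=\frac{\bar p\phi}v,\qquad \eta_{\bar v}=-\frac{\bar p\phi}{\bar v},\qquad
\eta_\theta=\frac{c_v\zeta}\theta,\qquad \eta_{\bth}=\Lambda-\frac{c_v\zeta}{\bth}.
\]
Using \eqref{NSF}, \eqref{bareq} and $vP=R\zeta-\bar p\phi$, we find
\begin{align*}
\eta_t+(P\psi)_x={}&-\bar u_x\Xi+\psi(\Sigma-\bar\Sigma)_x+\frac\zeta\theta(\cH-\bar\cH)\\
&+\Big(\frac\Lambda{c_v}-\frac{\zeta^2}{\theta\bth}\Big)\bar\cH+\frac\Lambda{c_v}q_2
-\Big(\frac{\bar p\phi}{\bar v}q_0+\psi q_1+\frac\zeta{\bth}q_2\Big).
\end{align*}
We multiply by $a$ and integrate, using $a_x=m_0\sum\tv_{ix}$ and
$a_t=-m_0\sum(\sigma_i+\dot X_i)\tv_{ix}$. The shift part of the last bracket contributes
$\sum\dot X_iY_i=-\sum\delta_i\dot X_i^2/m_1$. We integrate the second order terms by
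parts, using $(\zeta/\theta)_x=(\bth\zeta_x-\bth_x\zeta)/\theta^2$. The terms quadratic in
$(\psi_x,\zeta_x)$ add up to $-\mathbf D$, since $1-\zeta/\theta=\bth/\theta$. Apart from
$\mathbf G$ and $\mathbf B$, each remaining term has one of the forms listed in the bound
for $\mathbf R$. Its coefficient is controlled by upper bounds for $|\Psi|$, $1/v$ and
$1/\theta$.
\end{proof}

\subsection{Dominant term estimates}\label{s:dominant}

\begin{lemma}\label{l:acon}
The constants $m_0,m_1$ can be chosen, depending only on $M$, so that
\[
\sup_{[\tau,T]}\int_\R\eta\,dx+\int_\tau^T(\cD+\cG)\,dt\le C+C\int_\tau^T\cW\,dt .
\]
\end{lemma}

\begin{proof}
Let $\e_*\le1/(4M)$ be a positive constant, depending only on $M$, to be chosen below. As
in \cite{ZZ}, consider the set
\[
\mathcal B=\{t\in[\tau,T]:\|\Psi(t)\|_\infty>\e_*\}.
\]
By \eqref{Gamma}, $|\mathcal B|\le C_N$. In this proof, $K\ge1$ denotes constants that
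depend on $M$ but not on $m_0,m_1,\e_*$. We write $\varsigma$ for quantities bounded by
$K\e_*+o(1)$.

First let $t\notin\mathcal B$ and $i\in\cS$. On $\Omega_i$ we have $\bU=U^{[i]}+o(1)$ and
$a=1+o(1)$. Outside $\Omega_i$ we have $|\tv_{ix}|\le\fe$. Decompose
\[
\Psi=f_ir_i+\Psi_i^\perp,\qquad
f_i=\frac1{\nu_i}\Big(\frac{\mu}{v^{[i]}}\psi
+\frac{\kappa\,r_{i,3}}{v^{[i]}\theta^{[i]}}\zeta\Big).
\]
The linear form $f_i$ equals $1$ at $r_i$, so $\Psi_i^\perp$ lies in its kernel. Put
\[
F_i=\int_{\Omega_i}|\tv_{ix}|f_i^2,\qquad
G_i^\perp=\int_{\Omega_i}|\tv_{ix}||\Psi_i^\perp|^2,\qquad
G_i=\int_{\Omega_i}|\tv_{ix}||\Psi|^2\le K(F_i+G_i^\perp).
\]
All sums below are over $i\in\cS$.

\smallskip\noindent$\bullet$ \emph{Estimate of $\mathbf G$.}
Freeze the coefficients at $U^{[i]}$, and replace $\sigma_i$ by
$\lambda=\lambda_i(U^{[i]})$. Then the quadratic part of
$\operatorname{sgn}(\sigma_i)(\sigma_i\eta-P\psi)$ is
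\[
\frac{|\lambda|}2\bigg[\Big(\psi-\frac p\lambda\Big(\frac\zeta\theta-\frac\phi v\Big)\Big)^2
+\frac\theta{c_p}\Big(\frac{R\phi}v+\frac{c_v\zeta}\theta\Big)^2\bigg].
\]
This form is nonnegative and its kernel is $\R r_i$. So it is at least
$|\Psi_i^\perp|^2/K$. Since $\sigma_i\tv_{ix}>0$,
\[
\mathbf G\ge m_0\sum\big(G_i^\perp/K-\varsigma G_i\big)-C_N\cE .
\]

\noindent$\bullet$ \emph{Estimate of $\mathbf B$.}
Taylor expansion gives
\[
\Xi=\frac{\bar p}2\bigg[\gamma\Big(\frac\phi{\bar v}\Big)^2
+\Big(\frac\zeta{\bth}-\frac\phi{\bar v}\Big)^2\bigg]+O(|\Psi|^3).
\]
Thus $\Xi\ge0$ if $\e_*$ is small, and the rarefactions contribute a nonpositive amount to
$\mathbf B$. By \eqref{gauss}, the contact wave contributes at most $C\cW$. For a shock,
$-\tu_{ix}=|\sigma_i||\tv_{ix}|$. The quadratic part of $\Xi$ at $U^{[i]}$ takes the value
$(\gamma+1)/(2v^{[i]})=\alpha_i/|\lambda|$ at $r_i$. By Young's inequality,
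\[
\mathbf B\le\sum\Big(\frac98\alpha_iF_i+KG_i^\perp+\varsigma G_i\Big)+C\cW+C_N\cE .
\]

\noindent$\bullet$ \emph{Estimate of $\mathbf D$.}
The Cauchy--Schwarz inequality and the definition of $\nu_i$ give
\[
\nu_if_{ix}^2\le\frac{\mu}{v^{[i]}}\psi_x^2+\frac{\kappa}{v^{[i]}\theta^{[i]}}\zeta_x^2 .
\]
The half-lines $\Omega_i$ are disjoint, so
$\mathbf D\ge(1-\varsigma)\sum\nu_i\int_{\Omega_i}f_{ix}^2$. Also
$\delta_i/2\le\int_{\Omega_i}|\tv_{ix}|\le\delta_i$, because $\Omega_i$ contains the center
of the shock. For small $\e_*$ and $\e$, Lemma~\ref{l:poincare} yields
\[
\frac34\mathbf D\ge\frac{11}8\sum\alpha_i\big(F_i-\delta_i\langle f_i\rangle^2\big).
\]

\noindent$\bullet$ \emph{Estimate of the mean.}
At $U^{[i]}$ we have
$\frac pv r_{i,1}^2+1+\frac{c_v}\theta r_{i,3}^2=\frac1\gamma+1+\frac{\gamma-1}\gamma=2$.
By Lemma~\ref{l:shock}, the integrand of $Y_i$ on $\Omega_i$ is therefore
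\[
-|\sigma_i||\tv_{ix}|\big(2f_i+O(|\Psi_i^\perp|)+o(1)|\Psi|\big).
\]
By the Cauchy--Schwarz inequality, the square of its integral over $\R\setminus\Omega_i$ is
at most $C\delta_i\cE$. Since $Y_i=-\delta_i\dot X_i/m_1$, it follows that
\[
\delta_i\langle f_i\rangle^2\le\frac K{m_1^2}\delta_i\dot X_i^2+KG_i^\perp+o(1)G_i+C\cE .
\]

\noindent$\bullet$ \emph{Estimate of $\mathbf R$.}
By Young's inequality, \eqref{Xdot}, \eqref{point} and $a_x^2\le o(1)g$,
\[
|\mathbf R|\le\frac18\mathbf D+o(1)\sum G_i+C\cW+C_N\cE .
\]

\noindent$\bullet$ \emph{Summary.}
Inserting these five bounds into \eqref{RE}, we obtain
\begin{multline*}
\frac d{dt}\int a\eta+\frac18\mathbf D
+\sum\Big[\frac{\alpha_i}4F_i+\Big(\frac{m_0}K-K\Big)G_i^\perp
+\Big(\frac1{m_1}-\frac K{m_1^2}\Big)\delta_i\dot X_i^2\Big]\\
\le m_0\varsigma\sum G_i+C\cW+C_N\cE .
\end{multline*}
We choose $m_0=K(K+1)$ and $m_1=2K$. We then choose $\e_*$, and after it $\e$, so small
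that the first term on the right is absorbed. Since $\int g|\Psi|^2\le\sum G_i+C\cE$, we
arrive at
\begin{equation}\label{diffineq}
\frac d{dt}\int a\eta+c(\cD+\cG)\le C\cW+C_N\cE+o(1)\mathbf 1_{\mathcal B}
\end{equation}
for $t\notin\mathcal B$.

Now let $t\in\mathcal B$. By \eqref{slow}, the quantities $\mathbf G$, $\mathbf B$ and
$\int g|\Psi|^2$ are $o(1)$, and $|\mathbf R|\le o(1)+C_N\cE$. Also $\mathbf D\ge c\cD$. So
\eqref{diffineq} follows directly from \eqref{RE}. To finish, we integrate
\eqref{diffineq} and use Lemma~\ref{l:inter}, $|\mathcal B|\le C_N$, and the bound
$\int\eta(\tau)\,dx\le C$ given by \eqref{data}.
\end{proof}

\subsection{Pressure and velocity in the contact layer}
It remains to bound $\int\cW\,dt$ independently of $N$. We begin with the acoustic part.

\begin{lemma}\label{l:acoustic}
We have $\displaystyle\iint t^{-1}\omega\,(P^2+\psi^2)=o(1)$.
\end{lemma}

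\begin{proof}
By \eqref{NSF}, $p_t+\frac{\gamma p}vu_x=\frac{\gamma-1}v\cH$. By \eqref{bareq}, $\bar p$
satisfies the same equation at $\bU$, up to $O(|q|)$. Put
$\bar\lambda^2=\gamma\bar p/\bar v$ and
$\mathcal K=(\gamma-1)\kappa(\theta_x/v-\bth_x/\bar v)$. Then
\begin{equation}\label{acoustic}
\psi_t+P_x=(\Sigma-\bar\Sigma)_x-q_1,\qquad
P_t+\bar\lambda^2\psi_x=\frac{\mathcal K_x}v+\fr,
\end{equation}
where, by \eqref{point},
$\fr=O_N\big(|\Psi||\psi_x|+\psi_x^2+h|\psi_x|+h|\Psi|+|q|\big)$.

We use the multiplier
\[
w=\exp\Big(K_0\int_{-\infty}^{x/\sqrt t}e^{-c_0r^2}dr\Big),\qquad
w_x=K_0t^{-1/2}\omega w .
\]
We have $\bar\lambda^2\ge c$ and $|(\bar\lambda^2)_x|\le C(t^{-1/2}\omega+h)$. So we can
fix $K_0=K_0(M)$ so large that
\[
w_x\ge ct^{-1/2}\omega,\qquad (w\bar\lambda^2)_x\ge ct^{-1/2}\omega-Ch .
\]
Also $1\le w\le C$ and $|w_t|\le C/t$. From \eqref{acoustic},
\begin{align*}
\frac d{dt}\int wP\psi={}&\frac12\int\big(w_xP^2+(w\bar\lambda^2)_x\psi^2\big)
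+\int\big(w_tP\psi+w\psi\,\fr-wPq_1\big)\\
&-\int\Big((wP)_x(\Sigma-\bar\Sigma)+\Big(\frac{w\psi}v\Big)_x\mathcal K\Big).
\end{align*}
Each of the four factors in the last integral is $O_N(\Gamma)$. Moreover,
\[
\int h|\Psi|^2\le\cG+\frac{C_N}t,\qquad \int|q||\Psi|\le C(\cG+\cE),\qquad
\int|\Psi|^2|\psi_x|\le C_N\|\Psi_x\|^{3/2}.
\]
Therefore
\[
\frac c{\sqrt t}\int\omega(P^2+\psi^2)\le\frac d{dt}\int wP\psi
+C_N\Big(\|\Gamma\|^2+\cG+\cE+\frac1t+\|\Psi_x\|^{3/2}\Big).
\]
We multiply by $t^{-1/2}$ and integrate in time. Since $|\int wP\psi|\le C_N$, an
integration by parts bounds the first term by $C_N\tau^{-1/2}$. The next four terms obey
the same bound. By H\"older's inequality, the last term is at most
$C_N(\int_\tau^\infty t^{-2}dt)^{1/4}=C_N\tau^{-1/4}$.
\end{proof}

\subsection{Entropy in the contact layer}
Let $s=R\ln v+c_v\ln\theta$ be the physical entropy, and put
\[
S=s-\bar s,\qquad \beta=\frac{\kappa\Theta}{c_p\bar v}=b\,\frac{\tv_2}{\bar v},\qquad
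n=\frac{R\beta}{\bar p}.
\]
The coefficients $\beta$ and $n$ lie between $c$ and $C$. Their time derivatives are
$O(h)$, and their space derivatives are $O(h+t^{-1/2}\omega)$.

\begin{lemma}\label{l:Seq}
We have
\begin{equation}\label{Seq}
(\Theta S)_t-(\beta S_x)_x=(nP_x+\cF_1)_x+\cF_0,
\end{equation}
where
\[
\cF_1=O_N\big(|\Psi|\Gamma+h|\Psi|+t^{-1/2}\omega|P|\big),\qquad
\cF_0=O_N\big(\Gamma^2+h\Gamma+|q|+t^{-1}\omega|P|\big).
\]
\end{lemma}

\begin{proof}
Put $\varphi=\ln(\theta/\bth)$ and $\pi=\ln(p/\bar p)$. Then $S=c_p\varphi-R\pi$,
$\bar v/v=e^{\pi-\varphi}$ and $\pi=O_N(|P|)$. Put $\ell=\Theta_x/\Theta$ and
$\bar\ell=\bth_x/\bth$. Then $\Theta_t=b\ell_x$, and \eqref{point} gives
\begin{equation}\label{ell}
|\bar\ell-\ell|+|\beta\bar\ell-b\ell|\le Ch .
\end{equation}
We have $\theta s_t=\cH$ and $\bth\bar s_t=\bar\cH+q_2+\bar pq_0$, where
\[
\frac{\cH}\theta=\kappa\Big(\frac{(\ln\theta)_x}v\Big)_x+\kappa\frac{(\ln\theta)_x^2}v
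+\frac{\mu u_x^2}{v\theta}.
\]
Let $J=\kappa\big((\ln\theta)_x/v-\bar\ell/\bar v\big)$. Both $J$ and $\varphi_x$ are
$O_N(\Gamma)$. We subtract the two entropy equations, and use
$(\ln\theta)_x=\bar\ell+\varphi_x$ and $|\bar u_x|\le Ch$. This gives
\[
S_t=J_x+\bar\ell J+\frac\kappa{\bar v}\bar\ell\varphi_x+O_N(\Gamma^2+h\Gamma+|q|).
\]
We multiply by $\Theta$, add $\Theta_tS=b\ell_x(c_p\varphi-R\pi)$, and use \eqref{ell}:
\[
(\Theta S)_t=(\Theta J+c_pb\ell\varphi)_x-R\Theta_t\pi+O_N(\Gamma^2+h\Gamma+|q|).
\]
Since $|\Theta_t|\le Ct^{-1}\omega$, the terms outside the derivative have the form
$\cF_0$. For the flux, \eqref{ell} gives
\[
\Theta J=c_p\beta\Big(\frac{\bar v}v\varphi_x+\Big(\frac{\bar v}v-1\Big)\bar\ell\Big)
=c_p\beta\varphi_x+c_pb\ell(\pi-\varphi)+O_N(|\Psi|\Gamma+h|\Psi|).
\]
The terms $c_pb\ell\varphi$ cancel, and $\ell\pi=O_N(t^{-1/2}\omega|P|)$. Finally,
$c_p\varphi_x=S_x+R\pi_x$, and
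\[
\pi_x=\frac{P_x}p-\frac{\bar p_xP}{p\bar p}
=\frac{P_x}{\bar p}+O_N\big(|\Psi|\Gamma+|\bU_x||P|\big).\qedhere
\]
\end{proof}

Define $A\ge0$ by $A^2=\iint t^{-1}\omega S^2$. Since $\cN(T)\le N$, we have $A\le C_N$.
Let $z$ solve the backward problem
\begin{equation}\label{dual}
\Theta z_t+(\beta z_x)_x=-t^{-1}\omega S\quad\text{on }(\tau,T)\times\R,\qquad z(T)=0 .
\end{equation}
The coefficients are Lipschitz and lie between positive constants, and the source is in
$L^2$. By linear parabolic theory, there is a unique solution
$z\in C([\tau,T];H^1)\cap L^2(\tau,T;H^2)$ with $z_t\in L^2(\tau,T;L^2)$.

\begin{lemma}\label{l:dual}
The solution of \eqref{dual} satisfies
\begin{gather}
\sup_t\|z\|^2+\|z_x\|_T^2+\iint t^{-1}\omega z^2\le CA^2,\label{z1}\\
\sup_t\big(\|z_x\|+\|z\|_\infty\big)+\|z_t\|_T+\|z_{xx}\|_T+\|g^{1/2}z\|_T+\|hz\|_T=o(1).
\label{z2}
\end{gather}
\end{lemma}

\begin{proof}
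For a bounded Lipschitz weight $\varrho(t,x)$, \eqref{dual} gives
\begin{equation}\label{zid}
\frac d{dt}\int\Theta\varrho z^2=\int(\Theta\varrho)_tz^2+2\int\beta\varrho_xzz_x
+2\int\beta\varrho z_x^2-\frac2t\int\varrho\,\omega Sz .
\end{equation}
First take $\varrho=\rho$ from Lemma~\ref{l:rho}. Since
$2b\int\rho_xzz_x=-b\int\rho_{xx}z^2$, the first two terms on the right add up to
\[
\frac1t\int\omega z^2+2\int(\beta-b)\rho_xzz_x .
\]
By \eqref{point}, $|(\beta-b)\rho_x|\le Ct^{-3/2}\omega^{1/2}$. For large $\tau$, Young's
inequality therefore gives
\[
\frac d{dt}\int\Theta\rho z^2\ge c\Big(\|z_x\|^2+\frac1t\int\omega z^2\Big)
-\frac Ct\int\omega S^2 .
\]
Integration over $[t,T]$ proves \eqref{z1}.

Next take $\varrho=y_i$ with $i\in\cS$. Then $0<\varrho<1$,
$0<\varrho_x=|\tv_{ix}|/\delta_i\le C$, and
\[
(\Theta\varrho)_t=\Theta_t\varrho-(\sigma_i+\dot X_i)\Theta\varrho_x .
\]
The factor $\sigma_i+\dot X_i$ has a fixed sign and modulus at least $2c_*$. We integrate
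\eqref{zid} over $[\tau,T]$, and use \eqref{z1} and $|\Theta_t|\le Ct^{-1}\omega$. This
gives
\[
\iint\varrho_xz^2\le CA^2+C\iint\varrho_x|z||z_x| .
\]
Hence $\iint\varrho_xz^2\le CA^2$, and so $\iint gz^2\le C\delta_0A^2=o(1)$. Together with
\eqref{z1}, this also gives $\|hz\|_T=o(1)$.

Finally, we multiply \eqref{dual} by $z_t$ and integrate over $(t,T)\times\R$:
\[
\frac12\int\beta z_x^2(t)+\int_t^T\!\!\int\Theta z_t^2
=-\int_t^T\!\!\int\Big(\frac12\beta_tz_x^2+\frac{\omega}{t'}Sz_t\Big)dx\,dt' .
\]
Since $|\beta_t|\le C\e$ and $\|t^{-1}\omega S\|_T^2\le A^2/\tau$, we get
$\sup_t\|z_x\|^2+\|z_t\|_T^2\le C\e A^2=o(1)$. The bound on $z_{xx}$ now follows from
\eqref{dual} and $\|\beta_x\|_\infty=o(1)$. The bound on $\|z\|_\infty$ follows from
$\|z\|_\infty^2\le\|z\|\|z_x\|$.
\end{proof}

\begin{lemma}\label{l:A}
We have $A\le C$.
\end{lemma}

\begin{proof}
We test \eqref{Seq} with $z$ and use \eqref{dual}:
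\begin{equation}\label{duality}
A^2=\int\Theta Sz\,dx\Big|_{t=\tau}+\iint\cF_0z-\iint\cF_1z_x-\iint nP_xz_x .
\end{equation}
By \eqref{data}, $\|S(\tau)\|\le C$. So the first term is at most $CA$, by \eqref{z1}. We
show that the other three terms are $o(1)$, using \eqref{Gamma} and Lemma~\ref{l:dual}
throughout.

\smallskip\noindent$\bullet$ \emph{The term with $\cF_0$.} We have
\[
\iint(\Gamma^2+h\Gamma)|z|\le\|\Gamma\|_T^2\sup_t\|z\|_\infty+\|\Gamma\|_T\|hz\|_T=o(1).
\]
By Lemma~\ref{l:inter},
\[
\iint|q||z|\le C\iint\fe|z|
+C\sum_{i\in\cS}\Big(\int_\tau^T\delta_i\dot X_i^2dt\Big)^{1/2}\|g^{1/2}z\|_T=o(1).
\]
By Lemma~\ref{l:acoustic} and \eqref{z1}, $\iint t^{-1}\omega|P||z|=o(1)$.

\smallskip\noindent$\bullet$ \emph{The term with $\cF_1$.} H\"older's inequality gives
\[
\iint|\Psi|\Gamma|z_x|\le\|\Gamma\|_T\Big(\int_\tau^T\|\Psi\|_\infty^4dt\Big)^{1/4}
\Big(\|z_x\|_T\,\sup_t\|z_x\|\Big)^{1/2}=o(1).
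\]
The other two parts contribute at most
$C_N(\|h\Psi\|_T+\|t^{-1/2}\omega P\|_T)\|z_x\|_T$. This is $o(1)$ by \eqref{Gamma} and
Lemma~\ref{l:acoustic}.

\smallskip\noindent$\bullet$ \emph{The term with $P_x$.}
This term is linear in the perturbation and has no small coefficient. We eliminate $P_x$ by
the first equation of \eqref{acoustic}, and then move the derivatives onto $z$:
\begin{align*}
-\iint nP_xz_x={}&\iint nz_x\big(\psi_t-(\Sigma-\bar\Sigma)_x+q_1\big)\\
={}&-\int n\psi z_x\,dx\Big|_{t=\tau}+\iint(n\psi)_xz_t
+\iint(nz_x)_x(\Sigma-\bar\Sigma)+\iint(nq_1-n_t\psi)z_x .
\end{align*}
Here $(n\psi)_x$ and $\Sigma-\bar\Sigma$ are $O_N(\Gamma)$. The norms $\|z_x(\tau)\|$,
$\|z_t\|_T$, $\|(nz_x)_x\|_T$, $\|q_1\|_T$ and $\|n_t\psi\|_T$ are all $o(1)$. So each of
the four terms is $o(1)$.

Thus \eqref{duality} gives $A^2\le CA+o(1)$, and the lemma follows.
\end{proof}

\subsection{Conclusion}
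The map $(v,\theta)\mapsto(p,s)$ is bi-Lipschitz on compact subsets of $(0,\infty)^2$.
Hence $|\Psi|^2\le C(\psi^2+P^2+S^2)$ for $t\notin\mathcal B$. For $t\in\mathcal B$ we have
$\cW\le C_N/\tau$, and $|\mathcal B|\le C_N$. Lemmas~\ref{l:acoustic} and \ref{l:A} now give
\[
\int_\tau^T\cW\,dt\le CA^2+o(1)\le C .
\]
Together with Lemma~\ref{l:acon}, this proves Lemma~\ref{l:zero}.\qed

\section{Higher Order Estimates}\label{s:high}

We now bound the remaining parts of $\cN(T)$ independently of $N$. The first lemma uses the
representation formula of Kazhikhov and Shelukhin \cite{KS}, localized as by Jiang \cite{J}.

\begin{lemma}\label{l:v}
On $[\tau,T]\times\R$ we have $c\le v\le C$ and
$ce^{-C\sqrt{\cD}}\le\theta\le C(1+\cD)$.
\end{lemma}

\begin{proof}
Let $I\subset\R$ be an interval of length one. By Lemma~\ref{l:zero} and Jensen's
inequality,
\begin{equation}\label{local}
\int_I\big(v+\theta+|\ln v|+|\ln\theta|+u^2\big)\le C,\qquad
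\min\Big\{\int_Iv,\ \int_I\theta,\ \int_Ip\Big\}\ge c .
\end{equation}
In particular, $c\le\theta\le C$ at some point of $I$. By \eqref{slow},
$\cD':=\int\theta_x^2/(v\theta^2)\le2\cD+o(1)$. The oscillation of $\ln\theta$ on $I$ is at
most $(\cD'\int_Iv)^{1/2}$, and that of $\sqrt\theta$ is at most
$(\cD'\int_Iv\theta)^{1/2}$. Since $o(1)\|v\|_\infty\le1$, we obtain
\begin{equation}\label{theta}
ce^{-C\sqrt{\cD}}\le\theta\le C\big(1+\cD\|v\|_\infty\big).
\end{equation}

The momentum equation reads $(\mu(\ln v)_t-p)_x=u_t$. We integrate it from $y\in I$ to
$x\in I$ and average over $y$. This gives
\[
v_t=\frac R\mu\theta+v\Big(B_t-\frac1\mu\int_Ip\Big),\qquad
B(t,x)=\int_I\Big(\ln v(t,y)+\frac1\mu\int_y^xu\Big)dy .
\]
By \eqref{local}, $|B|\le C$, and for $t'\le t$,
\[
E(t,t'):=\exp\Big(-\frac1\mu\int_{t'}^t\!\int_Ip\Big)\le e^{-c(t-t')}.
\]
Solving the linear equation for $v$, we find
\begin{equation}\label{rep}
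c\,v(t,x)\le E(t,\tau)+\int_\tau^tE(t,t')\theta(t',x)\,dt'\le C\,v(t,x).
\end{equation}
With \eqref{theta}, this gives $\|v(t)\|_\infty\le C+C\int_\tau^t\cD\|v\|_\infty dt'$. By
Gr\"onwall's inequality and Lemma~\ref{l:zero}, $v\le C$.

For the lower bound, we integrate the first inequality of \eqref{rep} over $I$. By
\eqref{local},
\[
E(t,\tau)+\int_\tau^tE(t,t')\,dt'\ge c_2
\]
for some $c_2=c_2(M)>0$. Choose $D_0=D_0(M)$ so large that the set $\{\cD>D_0\}$ has
measure at most $c_2/2$. Since $E\le1$, removing this set from the time integral leaves a
left side of at least $c_2/2$. At the remaining times, $\theta\ge c$ by \eqref{theta}. So
the second inequality of \eqref{rep} gives $v\ge c$.
\end{proof}

The multipliers in the next proof are classical; see \cite{KS,LiLiang}. We only need to use
them on time intervals of bounded length.

\begin{lemma}\label{l:H1}
On $[\tau,T]$ we have $\|\Psi\|_{H^1}\le C$ and $\theta\ge c$.
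\end{lemma}

\begin{proof}
By Lemmas~\ref{l:zero} and \ref{l:v}, $\|\phi\|+\|\psi\|\le C$. Call a time $t$
\emph{regular} if $t=\tau$ or $\cD(t)\le1$. At a regular time, the same lemmas and
\eqref{data} give $c\le\theta\le C$ and $\|(\psi,\zeta)\|_{H^1}\le C$. Since $\cD$ is
continuous, each $t$ has a last regular time $t_0\le t$. On $(t_0,t)$ we have $\cD>1$, so
\begin{equation}\label{last}
\int_{t_0}^t(1+\cD)\,dt'\le C .
\end{equation}
For $\cF\ge0$, let $[\cF]$ be the supremum of its integrals over the subintervals of
$[\tau,T]$ of length at most one. Suppose that $\cY,\mathcal Z\ge0$, that $\cY\le C$ at
regular times, and that $[\cF]\le C$. Then
\begin{equation}\label{principle}
\cY'+c\mathcal Z\le C(1+\cD)(1+\cY)+\cF\qquad\Longrightarrow\qquad
\sup\cY+[\mathcal Z]\le C .
\end{equation}
Indeed, Gr\"onwall's inequality on $[t_0,t]$ and \eqref{last} bound $\cY$. Integration then
bounds $[\mathcal Z]$.

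We write the equations as
\begin{equation}\label{rough}
\psi_t=\Big(\frac{\mu\psi_x}v-p\Big)_x+\fr_1,\qquad
c_v\zeta_t+p\psi_x=\Big(\frac{\kappa\zeta_x}v\Big)_x+\frac{\mu\psi_x^2}v+\fr_2,
\end{equation}
where
\[
\fr_1=\Big(\frac{\mu\bar u_x}v\Big)_x-\bar u_t,\qquad
\fr_2=\Big(\frac{\kappa\bth_x}v\Big)_x-c_v\bth_t-p\bar u_x
+\frac{\mu\bar u_x(2\psi_x+\bar u_x)}v .
\]
By \eqref{slow}, $\|\fr_1\|+\|\fr_2\|=o(1)$ at each time.

\smallskip\noindent$\bullet$ \emph{Estimate of $\zeta$.}
The function $e=c_v\zeta+\psi^2/2$ satisfies
\[
e_t=\Big(\frac{\kappa\zeta_x+\mu\psi\psi_x}v-p\psi\Big)_x+\fr_2+\psi\fr_1 .
\]
We test this equation with $e$, and the first equation of \eqref{rough} with $\psi^3$:
\[
\frac d{dt}\|e\|^2+c\|\zeta_x\|^2\le C\big(\|\psi\psi_x\|^2+\|\theta\psi\|^2\big)+1,\qquad
\frac d{dt}\|\psi^2\|^2+c\|\psi\psi_x\|^2\le C\|\theta\psi\|^2+1 .
\]
Let $\cY=\|e\|^2+K_1\|\psi^2\|^2$ with $K_1=K_1(M)$ large. Then $\cY$ is comparable to
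$\|\zeta\|^2+\|\psi^2\|^2$. By Lemma~\ref{l:v},
\[
\|\theta\psi\|^2\le\|\theta\|_\infty\int(\bth+|\zeta|)\psi^2\le C(1+\cD)(1+\cY).
\]
So \eqref{principle} gives $\|\zeta\|\le C$ and $[\|\zeta_x\|^2]\le C$. In particular
$\|P\|\le C$. Testing the first equation of \eqref{rough} with $\psi$, and using
$\|\bar p_x\|=o(1)$, we get $\frac d{dt}\|\psi\|^2+c\|\psi_x\|^2\le C$. Hence
$[\|\psi_x\|^2]\le C$.

\smallskip\noindent$\bullet$ \emph{Estimate of $v_x$.}
The function $f=\mu v_x/v-\psi$ satisfies $f_t=p_x+\bar u_t$, that is,
\[
f_t+\frac p\mu f=\frac{R\zeta_x}v-\frac p\mu\psi+\Big(\frac{R\bth_x}v+\bar u_t\Big).
\]
The last bracket is $o(1)$ in $L^2$. Therefore
\[
\frac d{dt}\|f\|^2+\frac1\mu\int pf^2
\le C\int\Big(\frac{\zeta_x^2}\theta+\theta\psi^2\Big)+1
\le C\big(1+\cD+\|\zeta_x\|^2\big).
\]
We have $\inf_xp\ge c$ outside a set of times of measure at most $C$. Thus
$\int_{t'}^t\inf_xp\ge c(t-t')-C$, and
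\[
\|f(t)\|^2\le C+C\int_\tau^te^{-c(t-t')}\big(1+\cD+\|\zeta_x\|^2\big)dt'\le C .
\]
It follows that $\|v_x\|+\|\phi_x\|\le C$.

\smallskip\noindent$\bullet$ \emph{Estimates of $\psi_x$ and $\zeta_x$.}
We now have $\|\theta\|_\infty^2+\|p_x\|^2\le C(1+\|\zeta_x\|^2)$. We also have
$\|v_xF_x\|^2\le C\|F_x\|\|F_{xx}\|$ for $F=\psi,\zeta$. Testing the first equation of
\eqref{rough} with $-\psi_{xx}$ gives
\[
\frac d{dt}\|\psi_x\|^2+c\|\psi_{xx}\|^2\le C\big(1+\|\psi_x\|^2+\|\zeta_x\|^2\big).
\]
By \eqref{principle}, $\|\psi_x\|\le C$ and $[\|\psi_{xx}\|^2]\le C$. Then
$\|\psi_x^2\|^2\le C\|\psi_{xx}\|$. Testing the second equation with $-\zeta_{xx}$ gives
\[
\frac d{dt}\|\zeta_x\|^2\le C\big(1+\|\zeta_x\|^2+\|\psi_{xx}\|^2\big).
\]
By \eqref{principle}, $\|\zeta_x\|\le C$.

\smallskip\noindent$\bullet$ \emph{Lower bound for $\theta$.}
Completing the square and using $v\ge c$, we have
\[
c_v\theta_t-\Big(\frac{\kappa\theta_x}v\Big)_x=\frac{\mu u_x^2-R\theta u_x}v
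\ge-C_2\theta^2,\qquad C_2=C_2(M).
\]
Fix $t$, and let $t_0\le t$ be the last regular time. Let $\underline\theta$ solve
$c_v\underline\theta'=-C_2\underline\theta^2$ with
$\underline\theta(t_0)=\frac12\inf_x\theta(t_0,x)$. Then
$\underline\theta\le\frac12\min\theta_\pm$, so $(\underline\theta-\theta)_+$ has compact
support in $x$. Testing with this function shows that $\|(\underline\theta-\theta)_+\|$ is
nonincreasing. It vanishes at $t_0$, and $t-t_0\le C$ by \eqref{last}. Hence
$\theta(t,x)\ge\underline\theta(t)\ge c$.
\end{proof}

\begin{lemma}\label{l:diss}
We have $\|\Psi_x\|_T\le C$.
\end{lemma}

\begin{proof}
We now know that $c\le v,\theta\le C$ and $\|\Psi\|_{H^1}\le C$. By Lemma~\ref{l:zero} and
\eqref{point},
\[
\|(\psi_x,\zeta_x)\|_T+\big\||\bU_x||\Psi|\big\|_T\le C .
\]
Put $\chi=\ln(v/\bar v)$. Then $\mu\chi_t=\Sigma-\bar\Sigma-\mu q_0/\bar v$. Combining this
with the first equation of \eqref{acoustic}, we get
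\[
\frac d{dt}\int\Big(\frac\mu2\chi_x^2-\psi\chi_x\Big)
=\int\chi_x\Big(P_x+q_1-\mu\Big(\frac{q_0}{\bar v}\Big)_x\Big)+\int\psi_x\chi_t .
\]
Here
\[
|P_x+p\chi_x|\le C\big(|\zeta_x|+|\bU_x||\Psi|\big),\qquad
|\chi_t|\le C\big(|\psi_x|+|\bU_x||\Psi|+|q_0|\big).
\]
We integrate in time, and use $p\ge c$, Young's inequality and the bounds on $q$ in
\eqref{Gamma}. This gives $\|\chi_x\|_T\le C$. Since
$|\phi_x|\le C(|\chi_x|+|\bU_x||\Psi|)$, the lemma follows.
\end{proof}

Lemmas~\ref{l:zero}, \ref{l:v}, \ref{l:H1} and \ref{l:diss} bound every term of $\cN(T)$ by
a constant that depends only on $M$. The bounds on $\dot X_i$ were obtained from
\eqref{Xdot}. This proves Proposition~\ref{p:main}.\qed

\end{document}
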